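\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential propagation with fractional diffusion]
{A short proof of exponential propagation in Fisher-KPP equations
with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e and Roquejoffre proved that Fisher-KPP fronts advance exponentially
in time when the diffusion is given by a Feller semigroup whose kernel decays
like a power. We give a short proof of their theorem, under the same
hypotheses. Convergence to the stable state follows from one comparison, with
the product of a solution of the reaction ODE and a solution of the linear
diffusion equation. There is no iteration, and the generator is never
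evaluated on a barrier. The same comparison handles nondecreasing data and
gives the sharp inner bound for the level sets.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nonlinearity $f$ such that
\begin{equation}\label{nonl}
f\in C^1([0,1])\text{ is concave},\qquad f(0)=f(1)=0,\qquad f'(1)<0<f'(0),
\end{equation}
and the Cauchy problem
\begin{equation}\label{N}
\left\{\begin{array}{rcll}
u_t+Au&=&f(u)&\quad\text{in }(0,+\infty)\times\R^n,\\
u(0,\cdot)&=&u_0&\quad\text{in }\R^n,
\end{array}\right.
\end{equation}
with $u_0:\R^n\to[0,1]$ measurable. The question is how fast the state $1$
invades the state $0$. For $A=-\Delta$ and compactly supported data, the speed
is $2\sqrt{f'(0)}$, by a theorem of Aronson and Weinberger \cite{AW}. For
$A=(-\Delta)^\alpha$ with $0<\alpha<1$, Cabr\'e and Roquejoffre \cite{CR0,CR}
showed that the invaded region grows exponentially. The aim of this note is to
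give a simpler proof of their result.

We work in their general setting. Fix $n\geq1$ and $\alpha\in(0,1)$, and write
$$
d:=n+2\alpha,\qquad \mu:=f'(0).
$$
Let $p$ be a continuous function on $(0,+\infty)\times\R^n$ such that, for some
$B>1$ and all $s,t>0$ and $x\in\R^n$,
\begin{gather}
\int_{\R^n}p(t,y)\,dy=1,\qquad p(t,\cdot)*p(s,\cdot)=p(t+s,\cdot),\label{P1}\\
\frac{B^{-1}\,t}{t^{d/(2\alpha)}+|x|^{d}}\leq p(t,x)\leq
\frac{B\,t}{t^{d/(2\alpha)}+|x|^{d}}.\label{P2}
\end{gather}
The heat kernel of $(-\Delta)^\alpha$ is the main example. Set
$T_tg:=p(t,\cdot)*g$ and $T_0g:=g$, and let $-A$ be the generator of this
semigroup. As in \cite{CR}, solutions of \eqref{N} are understood in the mild
sense (see subsection~2.1). Hypotheses \eqref{nonl}, \eqref{P1} and \eqref{P2}
are in force throughout, and $u_0\not\equiv0$ means that $u_0>0$ on a set of
positive measure.

The main result is Theorem~1.2 of \cite{CR}.

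\begin{theorem}[\cite{CR}]\label{main}
Let $\sigma_*=\frac{f'(0)}{n+2\alpha}$. Let $u$ solve \eqref{N}, where
$u_0\not\equiv0$ and $u_0(x)\leq C|x|^{-n-2\alpha}$ in $\R^n$ for some
constant $C$. Then, as $t\to+\infty$,
\begin{enumerate}
\item[a)] $u(t,x)\to0$ uniformly in $\{|x|\geq e^{\sigma t}\}$ if
$\sigma>\sigma_*$;
\item[b)] $u(t,x)\to1$ uniformly in $\{|x|\leq e^{\sigma t}\}$ if
$\sigma<\sigma_*$.
\end{enumerate}
\end{theorem}

The method also gives the other principal results of that paper. The next two
statements are its Proposition~1.4 and Theorem~1.5.

\begin{proposition}[\cite{CR}]\label{NTW}
If a solution of \eqref{N} has the form $u(t,x)=\psi(x+te)$, with $e\in\R^n$
and $0\leq\psi\leq1$, then $\psi\equiv0$ or $\psi\equiv1$.
\end{proposition}

\begin{theorem}[\cite{CR}]\label{mono}
Let $n=1$ and $\sigma_{**}=\frac{f'(0)}{2\alpha}$. Let $u$ solve \eqref{N},
where $u_0\not\equiv0$ is nondecreasing and $u_0(x)\leq C|x|^{-2\alpha}$ for
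$x<0$ and some constant $C$. Then, as $t\to+\infty$,
\begin{enumerate}
\item[a)] $u(t,x)\to0$ uniformly in $\{x\leq-e^{\sigma t}\}$ if
$\sigma>\sigma_{**}$;
\item[b)] $u(t,x)\to1$ uniformly in $\{x\geq-e^{\sigma t}\}$ if
$\sigma<\sigma_{**}$.
\end{enumerate}
\end{theorem}

The last result locates the level sets up to a constant factor. It requires
\begin{equation}\label{dini}
\int_0^{1/2}\Big(\frac1{f(s)}-\frac1{\mu s}\Big)\,ds<+\infty,
\end{equation}
which holds whenever $f'$ is H\"older continuous near $0$. The case $n=1$,
$A=(-\Delta)^{1/2}$, $f(u)=u(1-u)$ is Theorem~1.6 of \cite{CR}. For other
fractional Laplacians with logistic reaction, see \cite{CCR}.

\begin{theorem}\label{level}
Assume \eqref{dini} and the hypotheses of Theorem~\ref{main}. For every
$\lambda\in(0,1)$ there are $C_\lambda>1$ and $t_\lambda>0$ such that, for
$t>t_\lambda$,
$$
u(t,x)<\lambda\ \text{ if }|x|\geq C_\lambda e^{\sigma_*t},\qquad
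u(t,x)>\lambda\ \text{ if }|x|\leq C_\lambda^{-1}e^{\sigma_*t}.
$$
Consequently $\{u(t,\cdot)=\lambda\}$ lies strictly between these two spheres,
and it meets every half-line issuing from the origin.
\end{theorem}

Part a) of Theorem~\ref{main} comes from the linearized equation, and we prove
it as in \cite{CR}. The difficulty is part b). The proof in \cite{CR} has two
stages. An iteration of truncated linear problems first propagates a small
level $\varepsilon$. This level is then raised to $1$ by means of unbounded
comparison functions, for which the semigroup and the maximum principle have to
be developed in weighted spaces.

Later proofs, for $A=(-\Delta)^\alpha$, replace the iteration by explicit
algebraic barriers, on which the operator must be estimated. The second stage
remains. Cabr\'e, Coulon and Roquejoffre \cite{CCR} quote it from \cite{CR},
and M\'el\'eard and Mirrahimi \cite{MM} carry it out with viscosity test
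functions after a rescaling. The recent papers of Hu on lattices \cite{Hu1} and
on convolution operators \cite{Hu2} also use barriers, followed respectively by
a Liouville argument and by an amplification lemma.

Here both stages are replaced by one inequality. Let $\phi(t,a)$ be the solution
of $\phi_t=f(\phi)$ with $\phi(0,a)=a$. If $u(1,\cdot)\geq a$ on a set $E$, then
\begin{equation}\label{idea}
u(1+t,\cdot)\geq\phi(t,a)\,T_t\chi_E ,
\end{equation}
because the right-hand side is a subsolution. We choose $E$ \emph{depending on
the final time}, as the ball of radius $2e^{\sigma t}$. The tail of $p(1,\cdot)$
allows us to take $a$ of order $e^{-\sigma dt}$. If $\sigma d<\mu$, the ODE has
enough time to carry this value close to $1$. During that time the diffusion
only moves mass over distances of order $t^{1/(2\alpha)}$, so $T_t\chi_E$ is
close to $1$ on the ball of radius $e^{\sigma t}$.

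Two of the ideas involved have earlier sources. That a fat tail is simply
transported by the reaction ODE is the mechanism found by Hamel and Roques
\cite{HR} for the Laplacian with slowly decaying data. In the fractional case,
\cite{MM} and \cite{SV} point out that the diffusion matters only by creating
the tail. Also, the right-hand side of \eqref{idea} is one step of the
Lie--Trotter splitting of \eqref{N}, started from $a\chi_E$. Cliff, Goldstein
and Wacker \cite{CGW} used Trotter products as lower and upper bounds in
blow-up problems, and splitting for fractional reaction-diffusion equations is
developed in \cite{BKM}. We therefore claim no novelty for \eqref{idea} itself.
Our contribution is the observation that a single step, taken over the whole
time interval, already gives the exact exponent and the convergence to $1$.

Section~2 establishes the comparison principle and \eqref{idea}. Section~3
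proves Theorem~\ref{main} and Proposition~\ref{NTW}. Sections~4 and~5, which
the main theorem does not need, prove Theorems~\ref{mono} and~\ref{level}. No
result from the papers cited above is used in the proofs.

\section{The semigroup and the reaction: comparison and bounds}

We write $w(t)$ for $w(t,\cdot)$. The letters $c$ and $C$ denote positive
constants that may depend on $p$, $f$ and $u_0$, but not on $t$, $x$ or $R$.
From \eqref{P2} we only need that
\begin{equation}\label{kernel}
p(1,y)\geq B^{-1}(1+|y|)^{-d},\qquad p(t,y)\leq Bt|y|^{-d},
\end{equation}
and, integrating the second bound, that
\begin{equation}\label{tail}
\int_{|y|>R}p(t,y)\,dy\leq CtR^{-2\alpha}\qquad\text{for }t,R>0.
\end{equation}

\subsection{Mild solutions. Comparison principle}

The material in this subsection is standard, and is included for completeness.
Functions of $(t,x)$ are taken to be Borel and bounded on $[0,T]\times\R^n$ for
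each $T$. We say that $w$ \emph{has source} $h$ if $w_t+Aw=h$ in the mild
sense, that is,
\begin{equation}\label{duh}
w(t)=T_tw(0)+\int_0^tT_{t-r}h(r)\,dr\qquad\text{in }\R^n,\text{ for all }t\geq0.
\end{equation}
Extend $f$ by zero outside $[0,1]$, and let $L$ be its Lipschitz constant. A
solution of \eqref{N} is a function $u$ with source $f(u)$ and $u(0)=u_0$.
Since $f$ is Lipschitz and $T_t$ is a contraction in the supremum norm, Picard
iteration provides one. (We may take $u_0$ Borel, as a change on a null set
does not affect $u$ for $t>0$.)

If $w$ has source $h$, then \eqref{P1} and Fubini's theorem give
\begin{equation}\label{F}
F(s):=T_{t-s}w(s)=T_tw(0)+\int_0^sT_{t-r}h(r)\,dr\qquad\text{for }0\leq s\leq t.
\end{equation}
This yields two rules.
\begin{enumerate}
\item[(i)] For $s\geq0$, the function $w(s+\cdot)$ has source $h(s+\cdot)$. To
see it, subtract \eqref{F} from \eqref{duh}.
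\item[(ii)] For $k=k(t)$ of class $C^1$, the function $kw$ has source $kh+k'w$.
Indeed, $F$ is absolutely continuous in $s$ at each $x$, and the assertion is
the identity $k(t)F(t)=k(0)F(0)+\int_0^t(kF'+k'F)\,ds$.
\end{enumerate}

\begin{lemma}\label{comp}
Let $v$ have source $g\leq f(v)$ and let $w$ have source $h\geq f(w)$. If
$v(0)\leq w(0)$, then $v\leq w$.
\end{lemma}

\begin{proof}
By (ii), the function $z:=e^{Lt}(v-w)$ has source
$$
e^{Lt}(g-h)+Lz\leq L|z|+Lz=2Lz^+.
$$
Since $z(0)\leq0$, formula \eqref{duh} shows that
$m(t):=\sup_{[0,t]\times\R^n}z^+$ satisfies $m(t)\leq2L\int_0^tm(r)\,dr$. By
Gronwall's lemma, $m\equiv0$.
\end{proof}

In particular the solution $u$ of \eqref{N} is unique, and $0\leq u\leq1$.

\subsection{Bounds on the solution}

By \eqref{nonl} we have $f>0$ in $(0,1)$, $f(s)\leq\mu s$ for $s\geq0$, and
\begin{equation}\label{conc}
\theta f(s)\leq f(\theta s)\qquad\text{for }\theta,s\in[0,1].
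\end{equation}
For $a,\lambda\in(0,1)$, the solution $\phi(\cdot,a)$ of the reaction ODE
increases from $a$ to $1$, and
\begin{equation}\label{hit}
\phi(t,a)\geq\lambda\quad\text{as soon as}\quad
t\geq\tau(a,\lambda):=\int_a^\lambda\frac{ds}{f(s)}.
\end{equation}
Since $f(s)\sim\mu s$ at $0$, we have $\tau(a,\lambda)\sim\mu^{-1}\log(1/a)$ as
$a\to0$, for each fixed $\lambda$. Hence
$\tau(ce^{-\kappa t},\lambda)\sim\kappa t/\mu$ for $c,\kappa>0$, and therefore
\begin{equation}\label{ode}
\phi(t-1,ce^{-\kappa t})\to1\quad\text{as }t\to+\infty,\qquad\text{if }0<\kappa<\mu.
\end{equation}

Part b) of the next lemma is the key point.

\begin{lemma}\label{key}
Let $u$ solve \eqref{N}, and let $s,t\geq0$.
\begin{enumerate}
\item[a)] We have $T_tu(s)\leq u(s+t)\leq e^{\mu t}\,T_tu(s)$.
\item[b)] If $u(s)\geq a$ on a Borel set $E$, with $a\in(0,1)$, then
$$
u(s+t)\geq\phi(t,a)\,T_t\chi_E .
$$
\end{enumerate}
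\end{lemma}

\begin{proof}
By (i) we may take $s=0$. The first inequality in a) follows from \eqref{duh}
and $f\geq0$. By (ii), the function $w:=e^{\mu t}T_tu_0$ has source
$\mu w\geq f(w)$, so Lemma~\ref{comp} gives the second one.

For b), note that $\theta:=T_t\chi_E$ takes values in $[0,1]$ and has source
$0$. By (ii) and \eqref{conc}, the function $v:=\phi(t,a)\,\theta$ has source
$$
\theta f(\phi)\leq f(\theta\phi)=f(v).
$$
Since $v(0)=a\chi_E\leq u_0$, Lemma~\ref{comp} gives $v\leq u$.
\end{proof}

\section{Initial data decaying at infinity}

The lower bound needs no decay assumption on the initial datum.

\begin{lemma}\label{lower}
Let $u$ solve \eqref{N} with $u_0\not\equiv0$. There are $c\in(0,1)$ and $C>0$
such that, for all $t>1$ and $R\geq1$,
$$
u(t,x)\geq\phi(t-1,cR^{-d})\,\big(1-CtR^{-2\alpha}\big)\qquad\text{if }|x|\leq R.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{key} a), \eqref{kernel}, and the inequality
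$1+|x-y|\leq(1+|x|)(1+|y|)$,
$$
u(1,x)\geq T_1u_0(x)\geq\frac{B^{-1}}{(1+|x|)^{d}}
\int_{\R^n}\frac{u_0(y)}{(1+|y|)^{d}}\,dy .
$$
The integral is positive. Thus $u(1)\geq cR^{-d}$ on $E:=\{|x|\leq2R\}$, with
$c\in(0,1)$ independent of $R$. If $|x|\leq R$, then by \eqref{tail}
$$
T_{t-1}\chi_E(x)\geq\int_{|y|\leq R}p(t-1,y)\,dy\geq1-CtR^{-2\alpha}.
$$
It remains to apply Lemma~\ref{key} b) with $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) The datum $u_0\leq\min\{1,C|x|^{-d}\}$ is integrable. In the integral
$T_tu_0(x)=\int p(t,y)u_0(x-y)\,dy$, use the decay of $u_0$ where
$|y|\leq|x|/2$, and the decay \eqref{kernel} of $p$ elsewhere. This gives
$$
T_tu_0(x)\leq C(|x|/2)^{-d}+Bt(|x|/2)^{-d}\,\|u_0\|_{L^1}.
$$
By Lemma~\ref{key} a), $u(t,x)\leq C(1+t)e^{(\mu-\sigma d)t}$ for
$|x|\geq e^{\sigma t}$. The bound tends to $0$ because $\sigma d>\mu$.

b) We may assume $\sigma>0$. Lemma~\ref{lower} with $R=e^{\sigma t}$ gives
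$$
\inf_{|x|\leq e^{\sigma t}}u(t,x)\geq
\phi(t-1,ce^{-\sigma dt})\,\big(1-Cte^{-2\alpha\sigma t}\big).
$$
The second factor tends to $1$. So does the first, by \eqref{ode}, because
$\sigma d<\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{NTW}]
If $\psi=0$ almost everywhere, then \eqref{duh} gives $u(1)\equiv0$, that is,
$\psi\equiv0$. Otherwise part b) of Theorem~\ref{main} applies, since its proof
did not use the decay of $u_0$. Fix $\sigma\in(0,\sigma_*)$ and $y\in\R^n$. For
large $t$ we have $|y-te|\leq e^{\sigma t}$, and so $\psi(y)=u(t,y-te)\to1$.
\end{proof}

\section{Nondecreasing initial data}

The argument is the same, with a half-line in place of the ball.

\begin{proof}[Proof of Theorem~\ref{mono}]
a) Let $x<0$. Split $T_tu_0(x)$ at $|y|=|x|/2$ as before, now using $u_0\leq1$
and \eqref{tail} on the outer part. We obtain
$T_tu_0(x)\leq C(1+t)|x|^{-2\alpha}$. By Lemma~\ref{key} a),
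$u(t,x)\leq C(1+t)e^{(\mu-2\alpha\sigma)t}$ for $x\leq-e^{\sigma t}$, and the
bound tends to $0$.

b) There are $\eta,b>0$ such that $u_0\geq\eta$ on $[b,+\infty)$. Let $R\geq1$
and $E:=[-2R,+\infty)$. For $x\in E$, Lemma~\ref{key} a) and \eqref{kernel} give
$$
u(1,x)\geq\eta\int_{-\infty}^{x-b}p(1,y)\,dy
\geq\frac{\eta}{B}\int_{2R+b}^{+\infty}\frac{dy}{(1+y)^{1+2\alpha}}
\geq cR^{-2\alpha},
$$
with $c\in(0,1)$. By \eqref{tail}, $T_{t-1}\chi_E\geq1-CtR^{-2\alpha}$ on
$[-R,+\infty)$ for $t>1$. We may assume $\sigma>0$ and take $R=e^{\sigma t}$.
Then Lemma~\ref{key} b) yields
$$
\inf_{x\geq-e^{\sigma t}}u(t,x)\geq
\phi(t-1,ce^{-2\alpha\sigma t})\,\big(1-Cte^{-2\alpha\sigma t}\big).
$$
The right-hand side tends to $1$ by \eqref{ode}, because $2\alpha\sigma<\mu$.
\end{proof}

\section{Level set bounds}

Lemma~\ref{lower} already contains the inner bound of Theorem~\ref{level}. For
the outer bound we must remove the factor $1+t$ from the estimate in Section~3.
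We use the fact that diffusion changes a wide algebraic profile by a small
relative error, and that these errors are summable along the evolution. This
principle comes from \cite{CCR}; see also \cite{BGHP,Hu2}. The version below
involves only the kernel.

\begin{lemma}\label{flat}
Let $h_R(x):=\min\{1,(R/|x|)^d\}$ and $\beta:=2\alpha/(d+1)$. There is $K>0$
such that
$$
T_th_R\leq(1+KR^{-\beta})\,h_R\qquad\text{for }R\geq1,\ 0\leq t\leq1.
$$
\end{lemma}

\begin{proof}
The claim is clear if $t=0$, and also if $|x|\leq R$ since $T_th_R\leq1$. In
the remaining case let $\delta:=R^{-\beta}/2$, and split the integral
$T_th_R(x)$ at $|y|=\delta|x|$. By \eqref{kernel} and $\|h_R\|_{L^1}=CR^n$,
$$
T_th_R(x)\leq(1-\delta)^{-d}h_R(x)+C(\delta|x|)^{-d}R^n
=\big\{(1-\delta)^{-d}+C\delta^{-d}R^{-2\alpha}\big\}\,h_R(x).
$$
Finally, $(1-\delta)^{-d}\leq1+C\delta$ and
$\delta^{-d}R^{-2\alpha}=2^dR^{-\beta}$.
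\end{proof}

\begin{proof}[Proof of Theorem~\ref{level}]
Choose $R_0\geq1$ with $u_0\leq h_{R_0}$, and define
$$
R_{k+1}^d:=e^\mu(1+KR_k^{-\beta})\,R_k^d\qquad\text{for }k=0,1,2,\dots
$$
If $u(k)\leq h_{R_k}$, then Lemma~\ref{key} a), Lemma~\ref{flat} and $u\leq1$
give
$$
u(t)\leq\min\big\{1,\,e^\mu(1+KR_k^{-\beta})h_{R_k}\big\}=h_{R_{k+1}}
\qquad\text{for }k\leq t\leq k+1.
$$
By induction this holds for every $k$. Since $R_k\geq e^{\sigma_*k}$, the
product $\prod_k(1+KR_k^{-\beta})$ converges, and hence $R_k^d\leq Ce^{\mu k}$.
We conclude that $u(t,x)\leq Ce^{\mu t}|x|^{-d}$ for all $t\geq0$. This proves
the outer bound when $C_\lambda^d>C/\lambda$.

For the inner bound, fix $\lambda'\in(\lambda,1)$. By \eqref{dini}, whose
integrand is nonnegative, there is $M$ such that
$\tau(a,\lambda')\leq\mu^{-1}\log(1/a)+M$ for all $a\in(0,1)$. Apply
Lemma~\ref{lower} with $R=C_\lambda^{-1}e^{\sigma_*t}$, for $t$ so large that
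$R\geq1$. Then $cR^{-d}=cC_\lambda^de^{-\mu t}$, and
$$
\tau(cR^{-d},\lambda')\leq t-\mu^{-1}\log(cC_\lambda^d)+M\leq t-1
$$
once $C_\lambda$ has been fixed large enough. By \eqref{hit},
$u(t,x)\geq\lambda'(1-CtR^{-2\alpha})>\lambda$ for $|x|\leq R$ and all large $t$.

The last assertion of the theorem follows from the continuity of $u(t)$ for
$t>0$. Indeed, the convolution of $p(r,\cdot)\in L^1$ with a bounded function
is continuous, and dominated convergence applies in \eqref{duh}.
\end{proof}

\end{document}
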